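\documentclass{article}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\clip}{clip}

\begin{document}

\title{The Exact Cost of Selfish Experts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary prediction under the absolute loss when every expert reports whatever maximizes her expected weight. Roughgarden and Schrijvers introduced this model and gave incentive-compatible (IC) algorithms whose loss is asymptotically within a factor $2+\sqrt2$ (deterministic) and $2.62$ (randomized) of the best expert's. They also ruled out the classical factors $2$ and $1$. We determine the optimal factors. First, for IC algorithms that predict from the weighted average of the reports, they are explicit constants, approximately $3.1916$ and $1.5958$. Second, for algorithms that pool the weighted reports in any monotone way, IC or not, they are $2/\ln 2$ and $1/\ln 2$. The lower bounds require no regularity of the update rule. Third, the cost of selfishness disappears if the update rule itself may be random: with one coin flip per step, a strictly IC algorithm has regret $O(\sqrt{T\ln n})$ against an oblivious adversary.
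\end{abstract}

\section{Introduction}

A poll aggregator that publishes ratings of its sources uses one number for two purposes. A pollster's rating determines how much she counts in the next forecast, and it is also her reputation, which she would like to be high. For the first purpose the rating should track her errors. For the second it should reward her for saying what she believes. When errors are measured by the absolute loss, these demands conflict.

\citet{RS17} formalized the conflict within prediction with expert advice. An algorithm keeps a weight for each expert, predicts a binary event from the weighted reports, and multiplies each weight by a score once the event is known. Each expert chooses her report to maximize her expected weight. The algorithm is compared with the expert whose \emph{beliefs} had the least absolute loss. With honest experts, Weighted Majority (WM) asymptotically loses at most twice as much as that expert, and Randomized Weighted Majority (RWM) matches her \citep{LW94,FS97}. With selfish experts, truthful reporting requires the score to be a proper scoring rule, and such rules can fail to notice a good expert.

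\begin{example}\label{ex:tie}
Let the event be a fair coin. One expert always reports $\frac12$. A second reports $1$ when the outcome is $1$; when it is $0$, her report has density $p^{-2}$ on $[\frac12,1]$. Both have expected quadratic loss $\frac14$. In fact they have the same expected score under \emph{every} bounded proper scoring rule (take $x=\frac12$, $y=1$ in Lemma~\ref{lem:identity}). Yet their expected absolute losses are $\frac12$ and $\frac12\ln2$.
\end{example}

The main theorem of \citet{RS17} says that no deterministic IC algorithm in their class achieves the factor $2$. The margin above $2$ depends on the scoring rule and can be arbitrarily small. For the spherical rule, which gives their best upper bound $2+\sqrt2\approx3.414$, their lower bound is $2.2$. This leaves three questions.
\begin{enumerate}
\item What are the best factors for IC algorithms, and which scoring rules achieve them?
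\item Can an algorithm do better by letting the experts misreport, or by pooling their reports differently?
\item Can any form of randomization restore vanishing regret?
\end{enumerate}

\subsection{Our Results}

We answer the first question for \emph{averaging} algorithms, which see the current reports only through their weighted average, as in \citet{RS17}. The best factor for a deterministic IC averaging algorithm is $1/L_\avg\approx3.1916$, with $L_\avg$ defined in \eqref{eq:L}. WM attains it with a new scoring rule. With randomized predictions the best factor is exactly half as large.

For the second question we consider all \emph{monotone} algorithms, whose prediction does not decrease when weight moves to higher reports. Here the best factors are $2/\ln2$ and $1/\ln2$. They are attained by strictly IC algorithms that transform the reports before averaging them. They are also attained by plain WM and RWM with a non-IC update rule. In particular, the revelation principle is false for WM: its best non-IC update rule beats every IC rule.

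\begin{center}
\begin{tabular}{lcc}
\toprule
 & Deterministic & Randomized prediction\\
\midrule
Honest experts & $2$ & $1$\\
Bounds of \citet{RS17} & $>2$, \ $\le 2+\sqrt2$ & $>1$, \ $\le2.62$\\
\midrule
IC averaging algorithms (exact) & $1/L_\avg\approx3.1916$ & $1/(2L_\avg)\approx1.5958$\\
Monotone algorithms, IC or not (exact) & $2/\ln2\approx2.8854$ & $1/\ln2\approx1.4427$\\
\bottomrule
\end{tabular}
\end{center}

The lower bounds allow update rules that are asymmetric, discontinuous, tuned to the horizon, or adapted to the history. They do not need the earlier conditions on the experts' best responses. The factors are optimal among guarantees that hold for every number $n$ of experts. For a fixed $n$ our bounds differ by $O(1/n)$, and we do not determine the exact value.

The answer to the third question is yes. In the table, as in the earlier work, only the prediction is randomized. We give two strictly proper scoring rules such that RWM, choosing between them by a public coin flip at each step, has expected regret $O(\sqrt{T\ln n})$ against an oblivious adversary.

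\subsection{Related Work}

To our knowledge, the bounds of \citet{RS17} for the absolute loss had not been improved. Besides the model, we take two ideas from that paper. One is that an update rule composed with the experts' best response is a proper scoring rule. The other is to let the best expert fall behind in weight and then have the leaders mislead the algorithm. Their instances use two or three experts. Ours uses a crowd, and interleaves the two kinds of steps according to the current scoring rule.

Later work has concentrated on losses that are themselves proper, where vanishing regret is possible. \citet{FPPV20} let experts maximize their normalized weight. That model has been developed further for forward-looking experts \citep{FGTW21,KMM25}, for selecting several experts \citep{SF23}, and for bandit feedback \citep{ZM24}. These guarantees do not cover the absolute loss, which is not proper. The upper bounds in our table carry over to normalized weights (Appendix~\ref{app:model}).

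Several of our tools are classical. The description of proper scoring rules by concave functions and by integrals is due to \citet{S71} and \citet{S89}. Predicting a nonlinear function of the weighted average is familiar from \citet{CFHHSW97}. \citet{NR21} connect scoring rules with pooling of transformed reports, for a different objective. Our coin-flip algorithm runs multiplicative weights on a random sample of the losses, as in label efficient prediction \citep{CLS05}.

\subsection{Organization}

Section~\ref{s:model} sets up the model, and Section~\ref{s:upper} constructs the two optimal scoring rules. Sections~\ref{s:ic} and~\ref{s:mon} prove the matching deterministic lower bounds. Section~\ref{s:rand} treats randomized predictions and randomized update rules. Appendix~\ref{app:proofs} holds two deferred proofs, and Appendix~\ref{app:model} discusses variants of the model.

\section{Preliminaries and Model}\label{s:model}

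\subsection{Weight-Update Algorithms with Selfish Experts}

There are $n\ge2$ experts and $T$ steps, and the algorithm knows both numbers. An instance consists of beliefs $b_i^{(t)}\in[0,1]$ and realizations $r^{(t)}\in\{0,1\}$, all fixed in advance. The \emph{history} is the list of past reports and realizations. We omit the index $t$ when the step is clear.

\begin{definition}[Weight-update algorithm]\label{def:alg}
All weights start at $1$. Step $t$ proceeds as follows.
\begin{enumerate}
\item The algorithm announces an update rule $f_t:[0,1]\times\{0,1\}\to(0,\infty)$, determined by the history.
\item Expert $i$ reports $p_i=\rho_t(b_i)$, where $\rho_t(b)$ maximizes $(1-b)f_t(p,0)+bf_t(p,1)$ over $p\in[0,1]$.
\item From the history and the reports, the algorithm computes the probability $q\in[0,1]$ with which it predicts $1$.
\item The realization $r$ is revealed, and each weight $w_i$ is multiplied by $f_t(p_i,r)$.
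\end{enumerate}
The algorithm is \emph{deterministic} if always $q\in\{0,1\}$. It is \emph{IC} if $\rho_t$ is always the identity, and \emph{strictly IC} if moreover the maximizer is always unique.
\end{definition}

The model presupposes that best responses exist. Ties may be broken in any way that is determined by the history and common to the experts. The losses of the algorithm and of expert $i$ are
\[
M=\sum_{t=1}^T|q^{(t)}-r^{(t)}|,\qquad m_i=\sum_{t=1}^T|b_i^{(t)}-r^{(t)}|.
\]
We say that an algorithm \emph{achieves the factor $\alpha$} if for each $n$ we have $M\le\alpha\min_im_i+o(T)$, uniformly over instances. This is the ``no $\alpha$-regret'' property used by \citet{RS17}.

Since we let the update rule change with the history, we need a convention on how fast it may sharpen. Put
\[
\Lambda_t=\max_{r\in\{0,1\}}\ln\frac{f_t(\rho_t(r),r)}{f_t(\rho_t(1-r),r)},
\]
which plays the role of the learning rate. We assume throughout that, for all steps and histories,
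\begin{equation}\label{eq:growth}
\Lambda_t\le K(1+\Lambda_1),\qquad\text{where } K=K(n,T)\ge1 \text{ and } \ln K=o(T)\text{ for each }n.
\end{equation}
This excludes only exponential growth, and it places no restriction on the algorithms of \citet{RS17}. Indeed, $K=1$ works whenever $f_t$ and $\rho_t$ do not vary with $t$, however they depend on $n$ and $T$. It also works for their algorithms with decreasing learning rates, where $\Lambda_t\le\ln2$.

\subsection{Averaging and Monotone Algorithms}

Write $\pi_i=w_i/\sum_jw_j$. Let $P$ be the distribution that puts mass $\pi_i$ on $p_i$, and let $\bar p=\sum_i\pi_ip_i$ be its mean.

\begin{definition}
An algorithm is \emph{averaging} if, for each history, $q$ is a function of $\bar p$. It is \emph{monotone} if, for each history, $q$ is a function of $P$ that is nondecreasing with respect to first-order stochastic dominance.
\end{definition}

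The history determines the total weight. So the averaging algorithms are those that predict from the history and the sums $\sum_iw_ip_i$ and $\sum_iw_i(1-p_i)$. RWM takes $q=\bar p$, and WM rounds $\bar p$ to a nearest integer. Both are averaging and monotone. Weighted medians are monotone but not averaging. Some restriction of this kind is needed for any lower bound; see Appendix~\ref{app:model}.

Our upper bounds use the standard multiplicative weights inequality \citep{LW94,FS97}.

\begin{lemma}\label{lem:mw}
Let $0<\eta\le\frac12$. Suppose that step $t$ multiplies $w_i$ by $C_t(1-\eta z_i^{(t)})$, where $z_i^{(t)}\in[0,1]$ and $C_t>0$ does not depend on $i$. Then for every $i$,
\[
\sum_t\sum_j\pi_j^{(t)}z_j^{(t)}\le(1+\eta)\sum_tz_i^{(t)}+\frac{\ln n}{\eta}.
\]
\end{lemma}
\begin{proof}
The factors $C_t$ do not affect $\pi$, so take $C_t=1$. The final total weight is at least $(1-\eta)^{\sum_tz_i^{(t)}}$ and at most $n\exp(-\eta\sum_t\sum_j\pi_j^{(t)}z_j^{(t)})$. Take logarithms and use $-\ln(1-\eta)\le\eta+\eta^2$.
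\end{proof}

\subsection{Proper Scoring Rules}\label{ss:psr}

Fix a step of any algorithm, IC or not, and let $F_r(b)=f_t(\rho_t(b),r)$. By the definition of $\rho_t$, this pair is a \emph{proper scoring rule}: $(1-b)F_0(x)+bF_1(x)$ is maximized at $x=b$.

It follows that $F_0$ is nonincreasing and $F_1$ is nondecreasing. To see this, let $b<b'$ and $\Delta_r=F_r(b')-F_r(b)$. The affine function $x\mapsto(1-x)\Delta_0+x\Delta_1$ is at most $0$ at $b$ and at least $0$ at $b'$, so $\Delta_0\le0\le\Delta_1$.

We measure an expert's penalty relative to an expert who is certain and correct:
\[
A_r=F_r(r),\qquad \nu_r(b)=1-\frac{F_r(b)}{A_r},\qquad \mu_r(b)=-\ln\bigl(1-\nu_r(b)\bigr).
\]
Both $\nu_r$ and $\mu_r$ vanish at $b=r$ and are nondecreasing in $|b-r|$, and $\Lambda_t=\max_r\mu_r(1-r)$. The constants $A_0$ and $A_1$ need not be equal. Let
\[
H(b)=(1-b)A_0\nu_0(b)+bA_1\nu_1(b),\qquad\text{so that } H(0)=H(1)=0 .
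\]

\begin{lemma}\label{lem:identity}
For $0\le x\le y\le1$,
\begin{align}
\frac{H(x)}{x}&=\frac{H(y)}{y}+A_0\int_x^y\frac{\nu_0(b)}{b^2}\,db &&\text{if } x>0,\label{eq:id0}\\
\frac{H(y)}{1-y}&=\frac{H(x)}{1-x}+A_1\int_x^y\frac{\nu_1(b)}{(1-b)^2}\,db &&\text{if } y<1.\label{eq:id1}
\end{align}
\end{lemma}
\begin{proof}
By properness, $H(b)=\min_x[(1-b)A_0\nu_0(x)+bA_1\nu_1(x)]$. This is a minimum of affine functions with bounded slopes, so $H$ is Lipschitz. The minimum is attained at $x=b$, so $H'(b)=A_1\nu_1(b)-A_0\nu_0(b)$ almost everywhere. Hence $(H/b)'=-A_0\nu_0/b^2$ and $(H/(1-b))'=A_1\nu_1/(1-b)^2$ almost everywhere. Now integrate.
\end{proof}

Both lower bounds involve the function
\begin{equation}\label{eq:V}
V(b)=\frac{b\ln(1/b)}{1-b}=\int_0^1\frac{b}{u+(1-u)b}\,du\qquad(0<b<1).
\end{equation}
The integral shows that $V$ is increasing and concave. Note that $V(\frac12)=\ln2$.

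\section{Optimal Deterministic Algorithms}\label{s:upper}

We use update rules of the form
\begin{equation}\label{eq:rule}
f(p,r)=1-\eta\,\lambda(|p-r|),\qquad 0<\eta\le\tfrac12 .
\end{equation}
We want $\lambda(s)\le s$, so that the best expert is not overcharged. Subject to this and to properness, the experts should be charged as much as possible when they mislead the algorithm.

\subsection{Two Scoring Rules}

Let $\tau\approx0.319495$ be the root in $(0.319,0.320)$ of
\[
\bigl(1+\tau+\ln(1-\tau)\bigr)\bigl(1-\tau+\ln(2\tau)\bigr)=\tau(1-\tau).
\]
(On this interval the left side minus the right side increases from about $-0.00075$ to about $0.00077$.) There is then a number $k\approx1.373355$ with
\begin{equation}\label{eq:k}
k(1-\tau)=1+\tau+\ln(1-\tau)\qquad\text{and}\qquad k\bigl(1-\tau+\ln(2\tau)\bigr)=\tau .
\end{equation}
Our two constants are
\begin{equation}\label{eq:L}
L_\avg=1-\frac k2\approx0.31332,\qquad L_\mon=\frac{\ln2}{2}\approx0.34657,
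\end{equation}
and the corresponding penalties are
\[
\lambda_\avg(s)=\begin{cases}
-s-\ln(1-s)&0\le s\le\tau\\
1-k(1-s)&\tau\le s\le\frac12\\
1-ks-k\ln(2-2s)&\frac12\le s\le1-\tau\\
s&1-\tau\le s\le1,
\end{cases}
\qquad
\lambda_\mon(s)=\begin{cases}
-s-\ln(1-s)&s<\frac12\\
L_\mon&s=\frac12\\
s&s>\frac12 .
\end{cases}
\]
Each comes with a way of pooling the reports. With $\clip$ denoting projection onto $[0,1]$, let
\[
Q_\avg=\clip\Bigl(\frac12+\frac{k}{2L_\avg}\bigl(\bar p-\tfrac12\bigr)\Bigr),\qquad
Q_\mon=\sum_i\pi_i\,\sigma(p_i),\quad\text{where }\sigma(p)=\frac{\lambda_\mon(p)}{\lambda_\mon(p)+\lambda_\mon(1-p)} .
\]
Since $\lambda_\mon$ is strictly increasing, so is $\sigma$. Thus $Q_\mon$ is a monotone function of $P$.

\begin{proposition}\label{prop:rules}
Let $(\lambda,L,Q)$ be $(\lambda_\avg,L_\avg,Q_\avg)$ or $(\lambda_\mon,L_\mon,Q_\mon)$. Then
\begin{enumerate}
\item[(a)] the rule \eqref{eq:rule} is strictly IC;
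\item[(b)] $0\le\lambda(s)\le s$ for all $s\in[0,1]$;
\item[(c)] $|Q-r|\le\frac1{2L}\sum_i\pi_i\lambda(|p_i-r|)$ for all weights, reports and realizations.
\end{enumerate}
\end{proposition}

We verify these properties in Appendix~\ref{app:rules}.

\subsection{Performance Guarantees}

\begin{theorem}\label{thm:upper}
Each of the following deterministic algorithms satisfies
\[
M\le\frac1L\Bigl((1+\eta)\min_im_i+\frac{\ln n}{\eta}\Bigr),
\]
and hence achieves the factor $1/L$ with $\eta=\min\{\frac12,\sqrt{\ln n/T}\}$.
\begin{enumerate}
\item[(i)] WM with the penalty $\lambda_\avg$, which is strictly IC and averaging. Here $L=L_\avg$.
\item[(ii)] Rounding $Q_\mon$, with the penalty $\lambda_\mon$, which is strictly IC and monotone. Here $L=L_\mon$.
\item[(iii)] WM with a suitable non-IC rule that has unique best responses. Here $L=L_\mon$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (i) and (ii) the reports equal the beliefs. Lemma~\ref{lem:mw} with $z_i=\lambda(|b_i-r|)$ and Proposition~\ref{prop:rules} give
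\begin{equation}\label{eq:Qbound}
\sum_t|Q^{(t)}-r^{(t)}|\le\frac1{2L}\Bigl((1+\eta)\min_im_i+\frac{\ln n}{\eta}\Bigr).
\end{equation}
Rounding $Q$ at most doubles its loss, and rounding $Q_\avg$ is the same as rounding $\bar p$.

For (iii), set $f(\sigma(x),r)=1-\eta\lambda_\mon(|x-r|)$ for $x\in[0,1]$, and $f(p,r)=1-\eta$ for $p$ outside the range of $\sigma$. Reports outside the range are strictly worse than $\sigma(\frac12)$. By Proposition~\ref{prop:rules}(a), the unique best response to the belief $b$ is therefore $\sigma(b)$. The weights evolve as in (ii), and $\bar p$ equals the value of $Q_\mon$ in (ii).
\end{proof}

\section{The Exact Cost for IC Averaging Algorithms}\label{s:ic}

We now show that Theorem~\ref{thm:upper}(i) cannot be improved, whatever function of the weighted average is used to predict.

\begin{theorem}\label{thm:ic}
No deterministic IC averaging algorithm achieves a factor below $1/L_\avg\approx3.1916$.
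\end{theorem}

The proof has two parts. We first reduce the construction of a bad instance to a question about a single step; this part applies to all deterministic algorithms. We then answer that question for IC averaging algorithms.

\subsection{Reduction to a Single Step}

Number the experts $0,1,\dots,N$, where $N=n-1$. Expert $0$ will be the good expert, and we call the others the \emph{crowd}. When the current rule is steep somewhere, expert $0$ can shed much weight for little loss. When it is nowhere steep, the crowd should be able to cause a mistake while shedding little weight.

\begin{definition}\label{def:force}
A deterministic algorithm is \emph{$c$-forceable} with $N+1$ experts if the following holds for every horizon, every history and every $a>0$. Suppose that
\begin{equation}\label{eq:flat}
\mu_r(b)\le a|b-r|\qquad\text{for all $b,r$ with }|b-r|\ge\tfrac14,
\end{equation}
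and that
\begin{equation}\label{eq:light}
w_0\le\frac2N\sum_{i=1}^Nw_i .
\end{equation}
Then there are a realization $r$ and beliefs $b_0=r,b_1,\dots,b_N$ for which the algorithm predicts $1-r$ and $\frac1N\sum_{i=1}^N\mu_r(b_i)\le ca$.
\end{definition}

By monotonicity, \eqref{eq:flat} implies $\mu_r(b)\le a$ for all $b$ and $r$.

\begin{lemma}\label{lem:reduction}
Suppose that a deterministic algorithm is $c$-forceable with $N+1$ experts, where $0<c\le1$. Let $R=1+2\sqrt{T\ln(12KT)}=o(T)$. For all large $T$ there is an instance with
\[
m_0\le cM+R\qquad\text{and}\qquad M\ge\frac{T-4R}{5}.
\]
In particular, the algorithm achieves no factor below $1/c$.
\end{lemma}
\begin{proof}
Let $\delta=\sqrt{\ln(12KT)/T}$. By \eqref{eq:growth}, $1/T\le\delta\le\frac12$ for large $T$. We build the instance by simulating the algorithm, so it can be fixed in advance. Define
\[
D_t=\ln2+\frac1N\sum_{i=1}^N\ln w_i^{(t)}-\ln w_0^{(t)} .
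\]
A step with realization $r$ changes $D_t$ by $\mu_r(b_0)-\frac1N\sum_{i=1}^N\mu_r(b_i)$. If $D_t\ge0$, then \eqref{eq:light} holds by the AM--GM inequality. For $t\ge2$ we maintain a number $Z_t$ with $0<Z_t\le D_t$.

In the first step, choose $r$ with $\mu_r(1-r)=\Lambda_1$. The crowd believes $r$ and expert $0$ believes $1-r$. Then $D_2=\ln2+\Lambda_1$, and we set $Z_2=(1+\Lambda_1)/2$. At each later step, put $a=\delta Z_t$ and distinguish two cases.
\begin{itemize}
\item \emph{Hiding step.} If \eqref{eq:flat} fails, choose $b,r$ with $s=|b-r|\ge\frac14$ and $\mu_r(b)>as$. The realization is $r$, the crowd believes $r$, and expert $0$ believes $b$. She loses $s$, and we set $Z_{t+1}=(1+\delta s)Z_t$.
\item \emph{Forcing step.} If \eqref{eq:flat} holds, use the beliefs and realization of Definition~\ref{def:force}. The algorithm loses $1$, expert $0$ loses nothing, and we set $Z_{t+1}=(1-c\delta)Z_t$.
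\end{itemize}
In both cases $0<Z_{t+1}\le D_{t+1}$.

Only hiding steps increase $Z_t$. In such a step $\delta Z_t/4<\Lambda_t\le2KZ_2$, so $Z_{t+1}\le\frac32Z_t\le12KZ_2/\delta$. Thus $Z_{T+1}/Z_2\le12KT$. Let $h\le M$ be the number of forcing steps. Since $\ln(1+x)\ge x-x^2$ for $x\ge-\frac12$,
\[
\delta(m_0-1-ch)-\delta^2T\le\ln\frac{Z_{T+1}}{Z_2}\le\ln(12KT)=\delta^2T .
\]
This gives $m_0\le ch+R$. Expert $0$ loses at least $\frac14$ in every step that is not a forcing step, so $T-h\le4m_0\le4h+4R$. Both inequalities follow. Finally, if $0\le\alpha<1/c$, then $M-\alpha m_0\ge(1-\alpha c)M-\alpha R=\Omega(T)$.
\end{proof}

\subsection{Forcing a Mistake from the Weighted Average}

An averaging algorithm must err on one of two profiles that have the same weighted average and opposite realizations. In our profiles, part of the crowd holds a common belief and the rest is certain and wrong. The next lemma bounds the cost of such profiles. Its proof is in Appendix~\ref{app:threshold}.

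\begin{lemma}\label{lem:threshold}
Assume \eqref{eq:flat}, and let $L=L_\avg$ and $\eps>0$. There are $\theta\in[L,1-L]$ and beliefs $x_0\le\theta\le x_1$ such that, for each $r\in\{0,1\}$, the distribution on $\{x_r,1-r\}$ with mean $\theta$ satisfies $\E\mu_r\le a(L+\eps)$.
\end{lemma}

\begin{lemma}\label{lem:icforce}
For $N\ge11$, every deterministic IC averaging algorithm is $(L_\avg+7/N)$-forceable.
\end{lemma}
\begin{proof}
Assume \eqref{eq:flat} and \eqref{eq:light}, and apply Lemma~\ref{lem:threshold} with $\eps=1/N$. Note that $0.3\le\theta\le0.7$ and that reports equal beliefs.

We first build a profile for $r=0$ with $b_0=0$ and $\bar p=\theta$. If $W$ is the weight of the crowd, its weighted mean belief must be $\theta'=\theta(1+w_0/W)$. By \eqref{eq:light}, $\theta\le\theta'\le\theta+2\theta/N<1$. Start with the whole crowd at $x_0$. Raise its members continuously to $1$, one at a time and heaviest first, until the weighted mean reaches $\theta'$. Say $j$ members have been raised fully; at most one more has been raised partly.

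The $j$ heaviest members hold at least a fraction $j/N$ of $W$, so $x_0+(1-x_0)j/N\le\theta'$. With $u=(\theta-x_0)/(1-x_0)$ this gives
\[
\frac{j+1}{N}\le u+\frac{2\theta}{N(1-\theta)}+\frac1N\le u+\frac6N .
\]
Since $\mu_0(x_0)\le\mu_0(1)\le a$,
\[
\frac1N\sum_{i=1}^N\mu_0(b_i)\le(1-u)\mu_0(x_0)+u\mu_0(1)+\frac{6a}N\le a\Bigl(L_\avg+\frac7N\Bigr).
\]
Exchanging the two outcomes gives a profile for $r=1$ with $b_0=1$, $\bar p=\theta$, and the same bound for $\mu_1$. The algorithm makes the same prediction $q$ on both profiles. Take the profile for $r=1-q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ic}]
For $N\ge11$ we have $L_\avg+7/N\le1$. Lemmas~\ref{lem:reduction} and~\ref{lem:icforce} exclude every factor below $1/(L_\avg+7/N)$. Let $N$ grow.
\end{proof}

\section{The Exact Cost for Monotone Algorithms}\label{s:mon}

We now drop incentive compatibility and allow any monotone pooling. Parts (ii) and (iii) of Theorem~\ref{thm:upper} show that either freedom suffices for the factor $2/\ln2$. Using both gains nothing more.

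\begin{theorem}\label{thm:mon}
No deterministic monotone algorithm, IC or not, achieves a factor below $2/\ln2\approx2.8854$.
\end{theorem}

The algorithm can now tell the two profiles of Lemma~\ref{lem:icforce} apart. We therefore need a single distribution of beliefs that is cheap under both realizations.

\begin{lemma}\label{lem:mixture}
Assume \eqref{eq:flat}, and let $\eps>0$. There is a distribution on two beliefs with $\E\mu_0=\E\mu_1\le a(L_\mon+\eps)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:line}
\frac{\mu_0(b)}{V(b)}+\frac{\mu_1(b)}{V(1-b)}\le a\qquad\text{for }\tfrac14\le b\le\tfrac34 .
\end{equation}
Let $X$ have density $b/((1-b)x^2)$ on $[b,1]$, so that $\E X=V(b)$. By \eqref{eq:id0} on $[b,1]$, then \eqref{eq:flat}, and then Jensen's inequality,
\[
H(b)=(1-b)A_0\,\E\nu_0(X)\le(1-b)A_0\,\E\bigl[1-e^{-aX}\bigr]\le(1-b)A_0\beta_0,\qquad\text{where }\beta_0=1-e^{-aV(b)} .
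\]
In the same way, \eqref{eq:id1} gives $H(b)\le bA_1\beta_1$ with $\beta_1=1-e^{-aV(1-b)}$. If $H(b)=0$, then \eqref{eq:line} is trivial. Otherwise let $z_0=(1-b)A_0\nu_0(b)/H(b)$ and $z_1=bA_1\nu_1(b)/H(b)$. Then $z_0+z_1=1$ and $\nu_r(b)\le z_r\beta_r$. Convexity of $x\mapsto-\ln(1-x)$ yields $\mu_0(b)\le z_0aV(b)$ and $\mu_1(b)\le z_1aV(1-b)$. This proves \eqref{eq:line}.

The function $\mu_0-\mu_1$ is at most $0$ at $0$ and at least $0$ at $1$. By bisection we find $b_-<b_+$, with the gap $\gamma=b_+-b_-\le\frac1{12}$ as small as we like, such that it is at most $0$ at $b_-$ and at least $0$ at $b_+$. Some distribution on $\{b_-,b_+\}$ then has $\E\mu_0=\E\mu_1$. Call this value $v$.

If $b_+\le\frac13$, then $v\le\mu_0(\frac13)\le a/3<aL_\mon$. The case $b_-\ge\frac23$ is symmetric. Otherwise both beliefs lie in $[\frac14,\frac34]$. Since $V$ is increasing, averaging \eqref{eq:line} gives $v/V(b_+)+v/V(1-b_-)\le a$. The harmonic mean is at most the arithmetic mean and $V$ is concave, so
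\[
v\le\frac a4\bigl(V(b_+)+V(1-b_-)\bigr)\le\frac a2\,V\Bigl(\frac{1+\gamma}2\Bigr).
\]
The right side tends to $aL_\mon$ as $\gamma\to0$.
\end{proof}

Expert $0$ is light, but the algorithm might still use her report to break a near tie. We spend two members of the crowd to cancel her out.

\begin{lemma}\label{lem:monforce}
For $N\ge11$, every deterministic monotone algorithm is $(L_\mon+4/N)$-forceable.
\end{lemma}
\begin{proof}
Assume \eqref{eq:flat} and \eqref{eq:light}. The two heaviest members of the crowd have combined weight at least $w_0$. Set them aside. Apply Lemma~\ref{lem:mixture} with $\eps=1/N$, and let $u$ be the probability of $b_-$. Give the belief $b_-$ to $\lfloor u(N-2)\rfloor$ of the remaining members and $b_+$ to the others. Rounding costs at most $a$, and the two members set aside cost at most $2a$ whatever they believe. So for both values of $r$,
\[
\frac1N\sum_{i=1}^N\mu_r(b_i)\le a\Bigl(L_\mon+\frac4N\Bigr).
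\]

We complete this to two profiles. In profile $r$, expert $0$ believes $r$. If $\rho_t(1)\ge\rho_t(0)$, the two heaviest members believe $1-r$ in profile $r$. If $\rho_t(1)<\rho_t(0)$, they believe $0$ in both profiles. In either case, passing from profile $1$ to profile $0$ moves a nonnegative amount of weight from the lower of $\rho_t(0),\rho_t(1)$ to the higher, and changes nothing else in $P$. The predictions therefore satisfy $q^0\ge q^1$. So $(q^0,q^1)\ne(0,1)$, and for some $r$ the algorithm predicts $1-r$ on profile $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Apply Lemma~\ref{lem:reduction} with $c=L_\mon+4/N$, as Lemma~\ref{lem:monforce} permits, and let $N$ grow.
\end{proof}

\section{Randomized Algorithms: Exact Factors and Vanishing Regret}\label{s:rand}

\subsection{Randomized Predictions}

Allowing $q\in[0,1]$ halves both factors.

\begin{corollary}\label{cor:rand}
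The least factor achieved by an IC averaging algorithm is $1/(2L_\avg)\approx1.5958$. The least factor achieved by a monotone algorithm is $1/\ln2\approx1.4427$. Both are achieved by strictly IC algorithms with additive term $O(\sqrt{T\ln n})$, and the second is also achieved by RWM with a non-IC rule.
\end{corollary}
\begin{proof}
For the upper bounds, omit the rounding in Theorem~\ref{thm:upper}: predict $q=Q$ and use \eqref{eq:Qbound}. (If $T<4\ln n$, use $M\le T$.) Under the rule of part (iii) this prediction is $\bar p$.

For the lower bounds, take an algorithm in either class and change it to predict $1$ exactly when $q\ge\frac12$. The result is deterministic and lies in the same class. On every instance it sees the same history and has at most twice the loss. Now apply Theorem~\ref{thm:ic} or Theorem~\ref{thm:mon}.
\end{proof}

\subsection{Vanishing Regret with a Randomized Update Rule}

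Our lower bound instance is built from knowledge of $f_t$. An oblivious adversary lacks that knowledge if we extend Definition~\ref{def:alg} by letting $f_t$ be random. The rule is still announced before the experts report.

The idea is to make $A_0$ much smaller than $A_1$. Incentives depend on differences of scores, while relative weights depend on their ratios. A proper rule can therefore charge almost exactly the absolute loss when $r=0$ and almost nothing when $r=1$. Let $\eps=T^{-2}$, and define
\[
g_0(p)=\int_0^p\frac{x}{x+\eps}\,dx,\qquad g_1(p)=\eps\int_p^1\frac{1-x}{x+\eps}\,dx,
\]
\[
f^0(p,0)=\eps\bigl(1-\eta g_0(p)\bigr),\qquad f^0(p,1)=1-\eta g_1(p),\qquad f^1(p,r)=f^0(1-p,1-r).
\]

\begin{theorem}\label{thm:coin}
Let $0<\eta\le\frac12$. At each step draw an independent fair bit $\xi_t$, announce the rule $f^{\xi_t}$, and predict $q=\bar p$. This algorithm is strictly IC for every outcome of the bits. On every instance fixed in advance,
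\[
\E M\le(1+\eta)\min_im_i+\frac{2\ln n}{\eta}+3 .
\]
With $\eta=\min\{\frac12,\sqrt{\ln n/T}\}$, the expected regret $\E M-\min_im_i$ is $O(\sqrt{T\ln n})$.
\end{theorem}
\begin{proof}
Since $\int_0^1\frac{\eps}{x+\eps}\,dx=T^{-2}\ln(1+T^2)\le1/T$, we have
\begin{equation}\label{eq:g}
\max\{0,p-1/T\}\le g_0(p)\le p,\qquad 0\le g_1(p)\le1/T .
\end{equation}
In particular both rules are positive. Next,
\[
\frac{d}{dp}\bigl[(1-b)f^0(p,0)+bf^0(p,1)\bigr]=\eta\eps\,\frac{b-p}{p+\eps},
\]
so $b$ is the unique best response under $f^0$. By symmetry the same holds under $f^1$.

Let $s_i=|b_i-r|$. Step $t$ multiplies $w_i$ by $C_t(1-\eta z_i)$, where $C_t=\eps$ and $z_i=g_0(s_i)$ if $\xi_t=r$, and $C_t=1$ and $z_i=g_1(1-s_i)$ otherwise. The instance does not depend on the bits, so \eqref{eq:g} gives $|2\E z_i-s_i|\le1/T$. Moreover $\pi^{(t)}$ is independent of $\xi_t$, and $|q-r|=\sum_j\pi_js_j$. Taking expectations in Lemma~\ref{lem:mw}, we get for every $i$
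\[
\E M-1\le2\,\E\sum_t\sum_j\pi_j^{(t)}z_j^{(t)}\le(1+\eta)(m_i+1)+\frac{2\ln n}{\eta}.
\]
The last claim follows, using $M\le T$ when $T<4\ln n$.
\end{proof}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:rules}}\label{app:rules}

\begin{proof}
\emph{(a)} Let $E(p)=(1-b)\lambda(p)+b\lambda(1-p)$ be the expected penalty for reporting $p$ under the belief $b$. Away from the breakpoints, $\lambda'(s)=s\,\omega(s)$ for a positive function with $\omega(s)=\omega(1-s)$. For $\lambda_\avg$, the function $\omega$ equals $\frac1{1-s},\frac ks,\frac k{1-s},\frac1s$ on the four pieces. For $\lambda_\mon$, it equals $1/\max\{s,1-s\}$. Hence, away from the breakpoints,
\[
E'(p)=(p-b)\,\omega(p).
\]
The two equations in \eqref{eq:k} say that $\lambda_\avg$ is continuous at $\tau$ and at $1-\tau$. It is also continuous at $\frac12$, with value $L_\avg$. So $b$ is the unique minimizer of $E$.

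The function $\lambda_\mon$ has one-sided limits $\ln2-\frac12$ and $\frac12$ at $s=\frac12$, and its value there is their mean. Hence the right and left limits of $E$ at $\frac12$ are $E(\frac12)\pm\frac12(1-\ln2)(1-2b)$. So $E$ jumps upward if $b<\frac12$, jumps downward if $b>\frac12$, and is continuous if $b=\frac12$. In each case $E$ is strictly decreasing on $[0,b]$ and strictly increasing on $[b,1]$.

\emph{(b)} Both functions are increasing and vanish at $0$. On $[0,\frac12]$, the function $-s-\ln(1-s)$ has derivative $s/(1-s)\le1$, so it is at most $s$. Together with $L_\mon<\frac12$, this settles $\lambda_\mon$ and the first piece of $\lambda_\avg$. The second piece is at most $s$ because $k>1$. The third is convex and is at most $s$ at both of its endpoints. The fourth equals $s$.

\emph{(c)} Let $s_i=|p_i-r|$ and $\bar s=\sum_i\pi_is_i$. We claim that $\lambda_\avg(s)\ge1-k(1-s)$ on $[0,1]$. Equality holds on the second piece. The derivative of $\lambda_\avg$ is below $k$ on the first piece and at least $k$ on the third. On the fourth piece the claim follows from $k>1$. Therefore
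\[
\frac1{2L_\avg}\sum_i\pi_i\lambda_\avg(s_i)\ge\frac{1-k(1-\bar s)}{2L_\avg}=\frac12+\frac k{2L_\avg}\bigl(\bar s-\tfrac12\bigr).
\]
The left side is also nonnegative, and clipping the right side gives $|Q_\avg-r|$.

For $\lambda_\mon$, part (a) with $b=\frac12$ gives $\lambda_\mon(s)+\lambda_\mon(1-s)\ge2L_\mon$. Hence $\sigma(s)\le\lambda_\mon(s)/(2L_\mon)$. Since $\sigma(1-p)=1-\sigma(p)$, we have $|Q_\mon-r|=\sum_i\pi_i\sigma(s_i)$, and the bound follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:threshold}}\label{app:threshold}

\begin{proof}
For $\theta\in I=[L,1-L]$, define
\[
G_0(\theta)=\sup_{0\le p\le\theta}\frac{1-\theta}{1-p}\Bigl(1-\frac{\mu_0(p)}a\Bigr),\qquad
G_1(\theta)=\sup_{\theta\le p\le1}\frac\theta p\Bigl(1-\frac{\mu_1(p)}a\Bigr).
\]
The distribution on $\{p,1\}$ with mean $\theta$ puts mass $(1-\theta)/(1-p)$ on $p$, and $\mu_0(1)\le a$. So a suitable $p\le\theta$ gives $\E\mu_0\le a(1-G_0(\theta)+\eps)$. The same holds for $\mu_1$ and $G_1$. It therefore suffices to show that the sets
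\[
I_r=\{\theta\in I: G_r(\theta)\ge1-L\},\qquad r\in\{0,1\},
\]
intersect. As $I$ is connected, we need only show that they are nonempty, are closed, and cover $I$.

\paragraph{The sets are nonempty and closed.}
Taking $p=0$ shows that $L\in I_0$. For $\theta<\theta'$ we have
\[
\frac{1-\theta'}{1-\theta}\,G_0(\theta)\le G_0(\theta')\le G_0(\theta).
\]
The first inequality is immediate. For the second, the terms with $p\le\theta$ only decrease, and a term with $\theta<p\le\theta'$ is at most $1-\mu_0(\theta)/a\le G_0(\theta)$. So $G_0$ is continuous and $I_0$ is closed. The argument for $I_1$ is symmetric.

\paragraph{An uncovered point yields two inequalities.}
Suppose that $\theta\in I$ lies in neither set. Put
\[
y=1-\theta\in I,\qquad d=2(1-\tau)>1,\qquad x=1-yd,\qquad \varphi(v)=1-(1-L)v .
\]
By \eqref{eq:k}, $(1-L)d=k(1-\tau)=1+\tau+\ln(1-\tau)<1$. Hence $0<x<\theta$, and $0<\varphi(v)\le L$ for $1\le v\le d$. Let $\kappa=(1-e^{-aL})/L$. By concavity,
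\begin{equation}\label{eq:chord}
1-e^{-as}\ge\kappa s\quad\text{for }0\le s\le L,\qquad 1-e^{-as}\le\kappa s\quad\text{for }s\ge L .
\end{equation}

Since $\theta\notin I_0$, we have $\mu_0(1-yv)>a\varphi(v)$ for $1\le v\le d$. By \eqref{eq:chord}, $\nu_0(1-yv)>\kappa\varphi(v)$, and in particular $\nu_0(\theta)>\kappa L$. Since $\theta\notin I_1$, also $\nu_1(\theta)>\kappa L$. Apply \eqref{eq:id0} on $[x,\theta]$ and substitute $b=1-yv$. This gives
\[
\frac{H(x)}x>\kappa\Bigl(A_1L+A_0\,\frac y{1-y}\,J(y)\Bigr),\qquad\text{where } J(y)=L+\int_1^d\varphi(v)\,\frac{1-y}{(1-yv)^2}\,dv .
\]
On the other hand, every $b\le x$ has $1-b\ge yd\ge L>\frac14$. So \eqref{eq:flat} and \eqref{eq:chord} give $\nu_1(b)\le\kappa(1-b)$ for these $b$. By \eqref{eq:id1} on $[0,x]$,
\[
\frac{H(x)}x\le\kappa A_1\,\frac{1-x}{x}\ln\frac1{1-x}=\kappa A_1V(yd).
\]
Comparing the two bounds gives the first inequality below. Exchanging the two outcomes gives the second:
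\[
A_1\bigl(V(yd)-L\bigr)>A_0\,\frac y{1-y}\,J(y),\qquad
A_0\bigl(V((1-y)d)-L\bigr)>A_1\,\frac{1-y}y\,J(1-y).
\]
The right sides are positive, so we may multiply. The unknown constants $A_0,A_1$ cancel, leaving
\begin{equation}\label{eq:product}
\bigl(V(yd)-L\bigr)\bigl(V((1-y)d)-L\bigr)>J(y)\,J(1-y),
\end{equation}
where both factors on the left are positive.

\paragraph{The inequalities are incompatible.}
By the AM--GM inequality and the concavity of $V$, the left side of \eqref{eq:product} is at most $(V(1-\tau)-L)^2$.

For $1\le v\le d$, let $\psi_v(y)=(1-y)/(1-yv)^2$. On $I$,
\[
(\ln\psi_v)''(y)=\frac{2v^2}{(1-yv)^2}-\frac1{(1-y)^2}>0,
\]
so $\psi_v(y)\psi_v(1-y)\ge\psi_v(\frac12)^2$. Since $\varphi>0$, the Cauchy--Schwarz inequality gives
\[
J(y)J(1-y)\ge\Bigl(L+\int_1^d\varphi(v)\sqrt{\psi_v(y)\psi_v(1-y)}\,dv\Bigr)^2\ge J(\tfrac12)^2 .
\]
Finally, substitute $p=1-v/2$ in $J(\frac12)$, and use the second and then the first equation of \eqref{eq:k}:
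\begin{align*}
J(\tfrac12)+L&=2L+\int_\tau^{1/2}\frac{1-k(1-p)}{p^2}\,dp
=2-k+(1-k)\Bigl(\frac1\tau-2\Bigr)-k\ln(2\tau)\\
&=\frac{1-\tau}{\tau}\bigl(1+\tau-k(1-\tau)\bigr)
=\frac{1-\tau}\tau\ln\frac1{1-\tau}=V(1-\tau).
\end{align*}
So the right side of \eqref{eq:product} is at least $(V(1-\tau)-L)^2$, a contradiction. Hence $I_0\cup I_1=I$.
\end{proof}

\section{Variants of the Model}\label{app:model}

\paragraph{Unrestricted predictions.}
Incentive compatibility alone implies no lower bound. An algorithm could elicit the beliefs with any strictly proper rule, ignore the resulting weights, and run classical RWM on a private second set of weights. Averaging alone implies no lower bound either, because a non-IC rule can encode all the reports in one real number.

\begin{proposition}
There is an averaging algorithm with a time-invariant update rule that achieves the factor~$1$.
\end{proposition}
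\begin{proof}
Let $T\ge2$. For $0\le j\le T$ and $r\in\{0,1\}$, choose $x_j\in(0,1)$ and $y_{j,r}$ within $T^{-2}$ of $2-(j/T-r)^2$, so that all these numbers are algebraically independent over $\mathbb{Q}$. Set $f(x_j,r)=y_{j,r}\ge\frac34$, and $f=\frac12$ at all other reports. Under the belief $b$, the expected score of $x_j$ is within $T^{-2}$ of $2-b(1-b)-(j/T-b)^2$. So every best response is some $x_j$ with $|j/T-b|\le3/(2T)$.

The number $\sum_iw_ip_i$ is a sum of $n$ monomials in the chosen numbers, so it determines the multiset of these monomials. Each monomial records an expert's current index $j$ and how often each pair $(j,r)$ occurred in her past. This suffices to compute the prediction of classical RWM on the forecasts $j/T$. By Lemma~\ref{lem:mw}, that prediction gives $M\le(1+\eta)(\min_im_i+\frac32)+\ln n/\eta$. Take $\eta$ as in Theorem~\ref{thm:upper}.
\end{proof}

By Corollary~\ref{cor:rand}, this algorithm is neither IC nor monotone. So monotonicity cannot simply be dropped from the lower bound for non-IC algorithms.

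\paragraph{Normalized weights.}
Suppose instead that each expert maximizes her expected normalized weight at the next step. \citet[Theorem~3.1]{FPPV20} consider the update $\pi_i\leftarrow\pi_i\bigl(1-\eta(z_i-\sum_j\pi_jz_j)\bigr)$, where $z_i$ is expert $i$'s loss under a proper loss function with values in $[0,1]$. They show that it is incentive compatible for such experts, and that for $\eta=\sqrt{\ln n/T}\le\frac12$,
\[
\sum_t\sum_j\pi_j^{(t)}z_j^{(t)}\le\min_i\sum_tz_i^{(t)}+2\sqrt{T\ln n}.
\]
Using this in place of Lemma~\ref{lem:mw}, Proposition~\ref{prop:rules} gives $M\le(\min_im_i+2\sqrt{T\ln n})/(2L)$ for the prediction $q=Q$, and twice that after rounding. All four factors are therefore achievable in that model too. Our lower bounds and Theorem~\ref{thm:coin} are proved only for experts who maximize their unnormalized weight.

\end{document}
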